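\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}\newcommand{\sF}{\mathscr F}\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}\newcommand{\sT}{\mathscr T}\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}
\newcommand{\Hom}{\mathsf{Hom}}\newcommand{\RHom}{\mathsf{RHom}}\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Coh}{\mathsf{Coh}}\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\QCoh}{\mathsf{QCoh}}\newcommand{\HBM}{\mathsf H^{\mathsf{BM}}}
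\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thepart}{\Roman{part}}

\title[COHAs, two-sided representations, and properness]{Cohomological Hall algebras, their two-sided representations, and the properness of Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a torsion pair $(\sT,\sF)$ in the heart of a $t$-structure, Diaconescu, Porta and Sala attach a cohomological Hall algebra, a left and a right representation of it, and their categorifications. Their theorem assumes that four morphisms of moduli stacks are proper on connected components. We determine when this assumption holds, and we construct the two representations in situations where it fails.

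For a smooth and proper category, the assumption holds if and only if $\sT$ is a Serre subcategory and two of the four morphisms are quasi-compact on connected components. All the valuative criteria follow, even for non-noetherian hearts. Quasi-compactness cannot be omitted: for coherent sheaves on a smooth projective surface, exactly four open torsion pairs satisfy the assumption.

When the stack of objects of $\sT$ has quasi-compact components, we show that the Hall algebra with complete supports acts on both sides, with no properness hypothesis and no ambient $t$-structure. This applies to Gieseker semistable sheaves on surfaces with nef anticanonical class, and it gives the expected right action of the nilpotent preprojective Hall algebra of any quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{When does a COHA act on both sides?}

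Let $\sC$ be a stable $\infty$-category of finite type over an algebraically closed field $k$ of characteristic zero. Let $\bA$ be the derived stack of objects in the heart $\sA$ of a $t$-structure. The product of the cohomological Hall algebra (COHA) of $\sA$, and that of its categorification (CatHA), involves a pushforward along the map
\[
\partial_1^{\bA}\colon\{0\to S\to E\to Q\to0\}\longmapsto E\ .
\]
Let $(\sT,\sF)$ be a torsion pair in $\sA$ which defines open substacks $\bT,\bF\subset\bA$. The algebra of $\sT$ requires the analogous map $\partial_1^{\bT}$. Its left and right actions on $\bF$ require the two projections
\[
\varpi_0\colon(F\to F'\to T)\longmapsto F'\qquad\text{and}\qquad\varpi_1\colon(F\to F'\to T)\longmapsto F
\]
of the Hecke stack $\bZ$ of extensions with $F,F'\in\sF$ and $T\in\sT$.

Following \cite{DPS}, a morphism is \emph{locally rpas} if its restriction to every connected component of the source is representable by proper algebraic spaces. We call it \emph{bounded} if these restrictions are quasi-compact. The main theorem of Diaconescu, Porta and Sala \cite[Theorem B]{DPS} says that $\HBM_*(\bT)$ is an algebra acting on $\HBM_*(\bF)$ on the left and on the right, and similarly for $G$-theory and for bounded coherent complexes. Besides openness and some conditions on filtered colimits, it has two hypotheses:
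\begin{itemize}
\item[(S)] the shifted left Serre functor $\mathsf S^!_\sC[2]$ is exact for the $t$-structure and for its tilt;
\item[(P)] the four maps $\partial_1^{\bA}$, $\partial_1^{\bT}$, $\varpi_0$ and $\varpi_1$ are locally rpas.
\end{itemize}
The two actions together generate the Yangian of $(\sT,\sF)$. Hypothesis (P) is the difficult one to verify, and it is the subject of this paper.

\subsection{What was known about properness?}

The fibres of $\partial_1^{\bA}$ are Quot spaces. For noetherian hearts their valuative criterion is due to Artin--Zhang \cite{AZ} and To\"en--Vaqui\'e \cite{TV2}. Lampetti \cite{Lam} assumes instead that pseudo-perfect objects over a discrete valuation ring are closed under subobjects, and \cite[\S11]{BLMNPS} assumes the existence of a torsion theory over such rings. In these works, quasi-compactness is a separate problem; see also \cite{Ro}.

The fibres of $\varpi_1$ lie in Quot spaces of the tilted heart, which is rarely noetherian. They have been studied case by case. For torsion sheaves on a surface, \cite{DPS} uses Koll\'ar's husks \cite{Ko,LWX}. For quivers, $\varpi_1$ is not proper in general, and \cite{DPS} constructs only the left action. Two-sided actions are also known for zero-dimensional sheaves on surfaces \cite{KV,MMSV}, and on Quot spaces of curves for torsion sheaves \cite{JL} and for semistable sheaves \cite{Gi}. We do not know of an earlier general criterion for (P).

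\subsection{Existence of COHAs and CatHAs}

We always assume that the $t$-structure restricts to a bounded $t$-structure on pseudo-perfect objects over every algebraically closed field, and that $\bA$ is open in the moduli of objects. We then call $\bA$ an \emph{open heart} (see Definition~\ref{def:heart} and Remark~\ref{rem:comparison}). Our first result is that quasi-compactness implies the valuative criterion.

\begin{thmintro}[Theorem~\ref{thm:quot}, Corollary~\ref{cor:hereditary} and Example~\ref{ex:counter}]\label{A}
Let $\sC$ be smooth and proper and let $\bA$ be an open heart. Then $\partial_1^{\bA}$ is locally rpas if and only if it is bounded. Boundedness always holds in homological dimension at most one. It can fail in dimension two, even when $\mathsf S^!_\sC[2]$ is $t$-exact.
\end{thmintro}

\subsection{Representations attached to torsion pairs}

The best one could hope for is that (P) is superfluous, at least for Serre torsion classes. This is false, and the following is the exact statement.

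\begin{thmintro}[Theorem~\ref{thm:torsion} and Corollary~\ref{cor:main}]\label{B}
Let $\sC$ be smooth and proper, let $\bA$ be an open heart induced by a $t$-structure on $\sC$ as in \cite{DPS}, and let $(\sT,\sF)$ be an open torsion pair. Then \textup{(P)} holds if and only if
\begin{enumerate}
\item $\sT$ is a Serre subcategory, and
\item $\partial_1^{\bA}$ and $\varpi_1$ are bounded.
\end{enumerate}
Thus \textup{(1)} and \textup{(2)} can replace \textup{(P)} in \cite[Theorem B]{DPS}. The condition on $\varpi_1$ is automatic if the connected components of $\bT$ are quasi-compact.
\end{thmintro}

No valuative criterion is assumed, and nothing is assumed about $\varpi_0$ or about the closedness of $\bT$. Theorems~\ref{thm:quot} and~\ref{thm:torsion} also contain criteria for non-proper categories.

\subsection{Representations without properness hypotheses}

When (P) fails, the two actions can still exist on a part of the algebra. For this we need neither a heart nor a torsion pair. We start from an open substack $\bT$ parametrizing an abelian subcategory, and from a \emph{Hecke pattern} $\bF$ for it (Definition~\ref{def:pattern}). An open torsion pair with $\sT$ Serre is an example. A closed quasi-compact subset of $\bT$ is \emph{complete} if it satisfies the existence part of the valuative criterion. We write $\Cohb_c(\bT)$ and $\HBM_c(\bT)$ for bounded coherent complexes and Borel--Moore homology with complete supports.

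\begin{thmintro}[Theorem~\ref{thm:actions}]\label{C}
Let $\sC$ be any category of finite type, let $\bT$ be an abelian substack with quasi-compact connected components, and let $\bF$ be a Hecke pattern. Assume that
\begin{equation}\label{eq:ext}
\Hom^{>2}(\sT,\sT)=\Hom^{>2}(\sT,\sF)=\Hom^{>1}(\sF,\sT)=0\ .
\end{equation}
Then $\Cohb_c(\bT)$ is $\mathbb E_1$-monoidal, and $\Cohb(\bF)$ is a left and a right module over it. Similarly, $\HBM_c(\bT)$ is an algebra acting on $\HBM_*(\bF)$ on both sides.
\end{thmintro}

Condition \eqref{eq:ext} follows from (S), because (S) forces the heart and its tilt to have homological dimension at most two. If the components of $\bT$ are complete, the whole Hall algebra acts.

\subsection{Surfaces and quivers}

\begin{thmintro}[Theorems~\ref{thm:tilt}, \ref{thm:four} and~\ref{thm:gieseker}]\label{D}
Let $S$ be a smooth connected projective surface.
\begin{enumerate}
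\item The non-noetherian heart generated by torsion sheaves and shifts of torsion-free sheaves has a COHA and a CatHA. The right action of torsion sheaves on torsion-free sheaves extends to these algebras.
\item An open torsion pair in $\Coh(S)$ satisfies \textup{(P)} if and only if $\sT$ is the category of sheaves of dimension at most $d$, for some $d\in\{-1,0,1,2\}$.
\item If $-K_S$ is nef, the COHA and the CatHA of Gieseker semistable sheaves with any fixed reduced Hilbert polynomial act on both sides on an explicit stack of two-term complexes.
\end{enumerate}
\end{thmintro}

On a del Pezzo surface, the categories in (3) violate (S) unless the sheaves are zero-dimensional. For quivers, we confirm an expectation stated in the introduction of \cite{DPS}.

\begin{thmintro}[Theorem~\ref{thm:quiver}]\label{E}
For every quiver and every framing, the nilpotent preprojective COHA and CatHA act on both sides on the stack of torsion-free modules of \cite[\S III.5]{DPS}, in every dimension at the framing vertex. For a Dynkin quiver these are the whole algebras.
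\end{thmintro}

\subsection{The method and its limits}

We use Langton's elementary modifications \cite{Lgt}, which were carried over to $t$-structures in \cite{AP,BLMNPS}. The algorithm is usually made to terminate by noetherianity or by a stability condition. Our observation is that it produces a descending and an ascending chain with the same subquotients. Their direct sum moves along a chain of projective lines in a single Quot space, and quasi-compactness stops it.

Nilpotent and compact supports for Hecke operators appear in \cite{SV,MMSV}. Our Hecke patterns are modelled on those of \cite{KV,MMSV,DPS}, and their vanishing conditions resemble those of simple-minded reduction \cite{Ji}.

We do not compute the relations between the two actions. We also do not know whether $\partial_1^{\bA}$ is bounded for every noetherian open heart of dimension two in a smooth and proper category.

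\subsection*{Outline}
Part~\ref{p1} studies elementary modifications and their termination. Part~\ref{p2} proves the properness criteria and constructs the representations. Part~\ref{p3} contains the applications.

\subsection*{Notation}
We use cohomological indices and set $\Hom^i(X,Y)=\Hom(X,Y[i])$. The letter $\kappa$ denotes an algebraically closed extension of $k$, and conditions on categories of objects are imposed for all $\kappa$. We put $R=\kappa[[\pi]]$ and $K=\kappa((\pi))$. An object $X$ over $R$ has special fibre $\ov X$ and generic fibre $X_K$. Properties of objects and maps over $K$ are tested over an algebraic closure.

For a stack $\bX$ which is not quasi-compact, $\Cohb(\bX)$ and $\HBM_*(\bX)$ are the limits over quasi-compact open substacks. Hall algebras are direct sums over connected components, as in \cite{DPS}.

\numberwithin{section}{part}

\part{Elementary modifications}\label{p1}
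\setcounter{section}{0}

\section{Stacks of extensions}

In this section we fix the setting and reduce properness to an extension problem over $R$.

Fix $\sC$ of finite type and a compact generator $G$. For a $k$-algebra $A$, let $\sD_A\subset\sC\otimes_kA$ be the category of pseudo-perfect objects, that is, of those $X$ for which $\RHom(G,X)$ is perfect over $A$. Let $\bM$ be their moduli stack. We use the following facts from \cite{TV1}; see also \cite[\S\S II.2, II.3]{DPS}.
\begin{itemize}
\item[(M1)] Pseudo-perfect objects are compact, and the converse holds if $\sC$ is proper. For $X,Y\in\sD_A$, the complex $\RHom(X,Y)$ is perfect and commutes with base change.
\item[(M2)] The stack $\bM$ is locally geometric and locally of finite presentation. A set of points lies in a quasi-compact open substack if the numbers $\dim\Hom^i(G,X)$ are bounded on it and vanish for $i$ outside a fixed interval.
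\item[(M3)] The map from the stack of fibre sequences $U\to X\to V$ to $\bM\times\bM$ which remembers any two of the terms is the total space of a perfect complex. In particular, it is quasi-compact, and preimages of connected open substacks are connected.
\end{itemize}

For an open substack $\bU\subset\bM$, we write $\sU_\kappa$, or $\sU$, for the full subcategory of $\sD_\kappa$ on its points. An object $X\in\sD_R$ lies in $\bU(R)$ if and only if $\ov X\in\sU$. A \emph{model in $\bU$} of $Y\in\sD_K$ is an object of $\bU(R)$ with generic fibre $Y$. We say that $Y$ \emph{has a limit} if it is a direct summand of $X_K$ for some $X\in\sD_R$.

\begin{definition}\label{def:heart}
An open substack $\bA\subset\bM$ is \emph{abelian} if each $\sA_\kappa$ is the heart of a bounded $t$-structure on a full stable subcategory of $\sD_\kappa$. It is an \emph{open heart} if this subcategory is $\sD_\kappa$.

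An \emph{open torsion pair} in an open heart is a pair of open substacks $\bT,\bF\subset\bA$ such that each $(\sT_\kappa,\sF_\kappa)$ is a torsion pair in $\sA_\kappa$. It is \emph{Serre} if each $\sT_\kappa$ is closed under subobjects. We denote the tilted heart $\langle\sF[1],\sT\rangle$ by $\sB$.
\end{definition}

\begin{remark}[Comparison with \cite{DPS}]\label{rem:comparison}
These definitions are fibrewise, as in \cite[Appendix]{AB} and \cite{BLMNPS}. In \cite{DPS} one starts from a $t$-structure on $\sC$ compatible with filtered colimits and extends scalars. If it satisfies openness of flatness and restricts to a bounded $t$-structure on each $\sD_\kappa$, its stack of flat objects is an open heart. We call such a heart \emph{induced}.

If $\sC$ is proper and $\bA$ is induced, then every $E\in\sA_\kappa$ is a quotient of $L\otimes_k\kappa$ for some $L\in\sA_k$. Indeed, the underlying object of $E$ in $\sC^\heartsuit$ is a filtered colimit of objects $L_i\in\sA_k$. The cokernels of the maps $L_i\otimes_k\kappa\to E$ have colimit zero. Since $E$ is compact, one of them vanishes.
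\end{remark}

\begin{lemma}\label{lem:hom}
Let $X,Y\in\sD_R$. Any map $X_K\to Y_K$ extends over $R$ after multiplication by a power of $\pi$. If $\Hom^{-1}(\ov X,\ov Y)=0$, a map $X\to Y$ which vanishes over $K$ is zero. If $\sC$ is proper, every object of $\sD_K$ has a limit.
\end{lemma}

\begin{proof}
By (M1), $\Hom(X_K,Y_K)=\Hom(X,Y)[1/\pi]$, and the kernel of $\pi$ on $\Hom(X,Y)$ is a quotient of $\Hom^{-1}(\ov X,\ov Y)$. This gives the first two statements. The first one shows that generic fibres form a stable subcategory of $\sD_K$. If $\sC$ is proper, this subcategory contains $G_K$, so its closure under summands is $\sD_K$.
\end{proof}

For open substacks $\bU,\bX,\bV\subset\bM$, let $\bE(\bU,\bX,\bV)$ be the stack of fibre sequences $U\to X\to V$ with terms in $\bU$, $\bX$ and $\bV$.

\begin{lemma}\label{lem:separated}
Assume that $\Hom^{<0}(\sU,\sV)=0$. The vanishing locus of a map from a family in $\bU$ to a family in $\bV$ is closed. The projection $\bE(\bU,\bX,\bV)\to\bX$ is representable by separated algebraic spaces, locally of finite type.
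\end{lemma}

\begin{proof}
It suffices to work over underived schemes. For families $U$ and $V'$, the complex $\RHom(U,V')$ is locally a complex of vector bundles in nonnegative degrees. Hence the space of maps $U\to V'$ is discrete, and the vanishing of a map is represented by a closed subscheme.

Consider two sequences $U\to X\to V$ and $U'\to X\to V'$. The space of maps $U\to U'$ over $X$ is contractible if $U\to V'$ vanishes, and empty otherwise. Thus the fibres of the projection are $0$-truncated, and its diagonal is cut out by the vanishing of $U\to V'$ and $U'\to V$. We conclude by (M2) and (M3).
\end{proof}

The lemma applies to $\partial_1^{\bA}\colon\bE(\bA,\bA,\bA)\to\bA$ and to $\partial_1^{\bT}$. It also applies to $\varpi_0$ and $\varpi_1$, since
\[
\bZ=\bE(\bF,\bF,\bT)\simeq\bE(\bT,\bF[1],\bF[1])\ .
\]
By the noetherian valuative criterion \cite[Th\'eor\`eme 7.10]{LMB}, a separated representable map of finite type is proper if every $K$-point of the source over an $R$-point of the target extends, possibly after a finite extension of $K$. Conversely, for a proper representable map every such $K$-point extends over $R$.

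\section{Modifications over a discrete valuation ring}

We describe Langton's construction without using a $t$-structure on $\sD_R$.

\begin{lemma}\label{lem:elementary}
Let $X\in\sD_R$ and let $U\xrightarrow{a}\ov X\xrightarrow{b}V$ be a fibre sequence in $\sD_\kappa$. There are an object $X'\in\sD_R$, maps $g\colon X'\to X$ and $h\colon X\to X'$ which are invertible over $K$, and a fibre sequence $V\xrightarrow{c}\ov{X'}\xrightarrow{d}U$, such that $\ov g=ad$ and $\ov h=cb$.
\end{lemma}

\begin{proof}
Let $i_*$ denote restriction of scalars along $R\to\kappa$. Put $X'=X\times_{i_*\ov X}i_*U$, with first projection $g$. For $U=0$ we have $X'\simeq X$ and $g=\pi$. The map $0\to U$ therefore induces $h$, with $gh=\pi$. Both maps are invertible over $K$.

For $W\in\sD_\kappa$, the counit $\ov{i_*W}\to W$ has fibre $W[1]$, functorially in $W$. The counits give a map
\[
d\colon\ov{X'}=\ov X\times_{\ov{i_*\ov X}}\ov{i_*U}\longrightarrow\ov X\times_{\ov X}U=U
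\]
with $\ov g=ad$. Its fibre is the fibre of $U[1]\to\ov X[1]$, which is $V$. This defines $c$.

For $U=0$, the map $c$ is an automorphism of $\ov X$. It is obtained from the same construction for the $R$-module $R$ by tensoring with $X$. So it is a nonzero scalar, which we normalize to be $1$. Functoriality for $0\to U$ now gives $\ov h=cb$.
\end{proof}

\begin{construction}\label{constr}
A \emph{sequence of modifications} of $X\in\sD_R$ consists of objects $X_n$, with $X_0=X$, and fibre sequences $U_n\xrightarrow{a_n}\ov{X_n}\xrightarrow{b_n}V_n$, such that $X_{n+1}=X_n'$. Put
\[
u_n=d_na_{n+1}\colon U_{n+1}\to U_n\qquad\text{and}\qquad v_n=b_{n+1}c_n\colon V_n\to V_{n+1}\ .
\]
The maps $u_n$ and $v_n$ have the same cofibre $J_n$, namely the cofibre of $U_{n+1}\oplus V_n\to\ov{X_{n+1}}$. Let $h^m\colon X\to X_m$ be the composite of the maps $h$. By Lemma~\ref{lem:elementary},
\begin{equation}\label{eq:h}
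b_m\circ\ov{h^m}=v_{m-1}\circ\dots\circ v_0\circ b_0\ .
\end{equation}
\end{construction}

\begin{lemma}\label{lem:lift}
If $J_n=0$ for all $n\geq m$, then $U_m\to\ov{X_m}\to V_m$ is the special fibre of a fibre sequence $\wt U\to X_m\to\wt V$ in $\sD_R$.
\end{lemma}

\begin{proof}
Let $\wt U=\lim_{n\geq m}X_n$, the limit being taken in $\sC\otimes_kR$ along the maps $g$. Taking special fibres commutes with limits, because $\kappa$ is perfect over $R$. Hence the special fibre of $\wt U$ is the limit of
\[
\cdots\longrightarrow U_{m+1}\xrightarrow{a_{m+1}}\ov{X_{m+1}}\xrightarrow{d_m}U_m\xrightarrow{a_m}\ov{X_m}\ .
\]
Since the $u_n$ are invertible, this limit is $U_m$, and it maps to $\ov{X_m}$ by $a_m$. The $R$-complex $\RHom(G,\wt U)$ is a limit of perfect complexes, so it is derived $\pi$-complete. Its reduction modulo $\pi$ is perfect, so it is perfect by the derived Nakayama lemma. Thus $\wt U\in\sD_R$, and we take for $\wt V$ the cofibre of $\wt U\to X_m$.
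\end{proof}

\section{Matched chains}

In this section we show that boundedness forces the objects $J_n$ to vanish for large $n$.

\begin{definition}
A \emph{matched chain} in an abelian category is a collection of short exact sequences
\[
0\to N_{n+1}\to N_n\to J_n\to0\ ,\qquad0\to J_n\to P_n\to P_{n+1}\to0\qquad(n\geq0)\ .
\]
It \emph{terminates} if $J_n=0$ for large $n$. This holds if $N_0$ is artinian or if $P_0$ is noetherian.
\end{definition}

\begin{lemma}\label{lem:truncation}
Let $\bA$ be abelian and let $X\in\sD_R$ be such that $\ov X$ lies in the stable subcategory generated by $\sA$. Fix $j\in\mathbb Z$ and modify $X$ using $U_n=\tau^{\leq j}\ov{X_n}$. Then $N_n=H^j(U_n)$, $J_n[j]$ and $P_n=H^{j+1}(V_n)$ form a matched chain in $\sA$.
\end{lemma}

\begin{proof}
All the $\ov{X_n}$ lie in that subcategory. As the cofibre of $u_n$, the object $J_n$ lies in degrees at most $j$. As the cofibre of $v_n$, it lies in degrees at least $j$. The two long exact sequences of cohomology give the result.
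\end{proof}

\begin{proposition}\label{prop:chains}
Let $\bA$ be an open heart.
\begin{enumerate}
\item If $\partial_1^{\bA}$ is bounded, every matched chain in $\sA$ terminates.
\item Let $(\bT,\bF)$ be an open torsion pair with $\varpi_1$ bounded. Consider a matched chain in $\sB$ with $N_n,J_n\in\sT$ and $P_n\in\sF[1]$. If $N_0$ is a quotient in $\sA$ of an object of $\sF$, the chain terminates.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), put $E=N_0\oplus P_0$ and let $\mathcal Q$ be the fibre of $\partial_1^{\bA}$ over $E$. Its $\kappa$-points are the subobjects of $E$.

In case (2), choose an exact sequence $0\to L'\to L\to N_0\to0$ with $L\in\sF$. Then $L'\in\sF$, and $N_0$ is a subobject of $L'[1]$ in $\sB$. Put $E=L'[1]\oplus P_0$ and let $\mathcal Q$ be the fibre of $\varpi_1$ over $E[-1]$. Since $\sF[1]$ is closed under quotients in $\sB$, the $\kappa$-points of $\mathcal Q$ are the subobjects of $E$ in $\sB$ which lie in $\sT$.

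In both cases the connected components of $\mathcal Q$ are noetherian. Put $I_n=\ker(P_0\to P_n)$, so that $I_{n+1}/I_n\simeq J_n$. In case (2) we have $I_n\in\sT$. Let $x_n\in\mathcal Q(\kappa)$ be the subobject $N_n\oplus I_n$ of $E$.

We claim that the $x_n$ lie in one connected component. On $\mathbb P^1_\kappa$, take the fibre of the composite
\[
(N_n\oplus I_{n+1})\otimes\sO\longrightarrow(J_n\oplus J_n)\otimes\sO\xrightarrow{(s,t)}J_n\otimes\sO(1)\ .
\]
At each closed point it is a subobject of $E$, and an extension of $J_n$ by $N_{n+1}\oplus I_n$. By openness it defines a map $\mathbb P^1_\kappa\to\mathcal Q$. This map sends $[0:1]$ to $x_n$ and $[1:0]$ to $x_{n+1}$, which proves the claim.

In this component, let $Y_m$ be the locus where the map from $I_m$ to the universal quotient of $E$ vanishes. It is closed by Lemma~\ref{lem:separated}, and $Y_{m+1}\subset Y_m$. Hence $Y_{n+1}=Y_n$ for large $n$. Since $x_n\in Y_n$, we get $0\oplus I_{n+1}\subset N_n\oplus I_n$. This means that $J_n=0$.
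\end{proof}

\part{Properness and representations}\label{p2}
\setcounter{section}{0}

\section{Quot spaces of an open heart}

In this section we prove the criterion for $\partial_1^{\bA}$. We first construct models, and then extend quotients.

\begin{proposition}\label{prop:models}
Let $\bA$ be an open heart in which all matched chains terminate. If $A\in\bA(K)$ has a limit, then it has a model in $\bA$.
\end{proposition}

\begin{proof}
Let $X\in\sD_R$ be such that $\ov X$ lies in degrees $[p,q]$. We claim that $X_K$ has a filtration whose successive cofibres are $Y^j_K[-j]$ for $j=p,\dots,q$, with $Y^j\in\bA(R)$. For $p=q$ this follows from openness. For $p<q$, apply Lemma~\ref{lem:truncation} with $j=p$. All the $\ov{X_n}$ lie in degrees $[p,q]$. Lemma~\ref{lem:lift} gives a fibre sequence $\wt U\to X_m\to\wt V$, where $\wt U[p]\in\bA(R)$ and the special fibre of $\wt V$ lies in degrees $[p+1,q]$. Since $(X_m)_K\simeq X_K$, the claim follows by induction on $q-p$.

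Now let $A$ be the image of an idempotent $e$ of $W_K$, with $W\in\sD_R$. Some $\pi^r(1-e)$ extends to an endomorphism of $W$. Its cofibre $X$ satisfies $X_K\simeq A\oplus A[1]$. Over an algebraic closure of $K$, the filtration above is the filtration by truncations. Thus $Y^j_K=0$ for $j>0$, and the composite $A\to X_K\to Y^0_K$ is invertible.
\end{proof}

\begin{proposition}\label{prop:quot}
Let $\bA$ be abelian, let $E\in\bA(R)$, and let $S\to E_K\to Q$ be a $K$-point of $\bE(\bA,\bA,\bA)$. Assume that $S$ has a model $\wt S$ in $\bA$, and that every matched chain whose term $N_0$ embeds in the special fibre of $\wt S$ terminates. Then the $K$-point extends to an $R$-point over $E$.
\end{proposition}

\begin{proof}
After rescaling the identification $\wt S_K\simeq S$, we obtain a map $\wt S\to E$. Let $X$ be its cofibre. Then $X_K\simeq Q$, and $\ov X$ lies in degrees $[-1,0]$. Apply Lemma~\ref{lem:truncation} with $j=-1$. The objects $N_0$ and $V_0$ are the kernel and the cokernel of the special fibre of $\wt S\to E$, so the chain terminates.

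Lemma~\ref{lem:lift} gives $\wt U\to X_m\to\wt V$ with $\wt U[-1]$ and $\wt V$ in $\bA(R)$. Since $(X_m)_K\simeq Q$ lies in the heart, the long exact sequence shows that $\wt U_K=0$. Hence the composite
\[
E\longrightarrow X\xrightarrow{h^m}X_m\longrightarrow\wt V
\]
has generic fibre $E_K\to Q$. By \eqref{eq:h}, its special fibre is the composite of the epimorphisms $\ov E\to V_0\to\dots\to V_m$. Its fibre therefore lies in $\bA(R)$.
\end{proof}

\begin{theorem}\label{thm:quot}
Let $\sC$ be of finite type and let $\bA$ be an open heart. Then $\partial_1^{\bA}$ is locally rpas if and only if it is bounded and, for every $K$-point $S\to E_K\to Q$ with $E\in\bA(R)$, the object $S$ has a limit. The last condition is automatic if $\sC$ is proper.
\end{theorem}

\begin{proof}
Both conditions follow from properness. Conversely, assume that they hold. All matched chains terminate by Proposition~\ref{prop:chains}. Propositions~\ref{prop:models} and~\ref{prop:quot} then give the valuative criterion, and we conclude by Lemma~\ref{lem:separated}. The last statement is part of Lemma~\ref{lem:hom}.
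\end{proof}

\begin{corollary}\label{cor:hereditary}
If $\sC$ is proper and $\bA$ is an open heart with $\Hom^{>1}(\sA,\sA)=0$, then $\partial_1^{\bA}$ is locally rpas.
\end{corollary}

\begin{proof}
Replacing $G$ by the sum of its cohomology objects, we may assume that $G\in\sA_k$. For a quotient $E\to Q$, the map $\Hom^1(G,E)\to\Hom^1(G,Q)$ is surjective. The Euler characteristic $\chi(G,Q)$ is locally constant. Thus, on a connected component and for $E$ in a quasi-compact family, $\dim\Hom^*(G,Q)$ is bounded. By (M2) and (M3), $\partial_1^{\bA}$ is bounded.
\end{proof}

\section{Hecke patterns}

We now study the valuative criterion for $\varpi_1$, in a setting which includes Serre torsion pairs.

\begin{definition}\label{def:pattern}
Let $\bT$ be abelian, and put
\[
\sT^\natural_\kappa=\{E\in\sD_\kappa\mid\Hom^{\leq0}(\sT,E)=0\text{ and }\Hom^{<0}(E,\sT)=0\}\ .
\]
A \emph{Hecke pattern} for $\bT$ is an open substack $\bF\subset\bM$ with $\sF\subset\sT^\natural$ which has the following property. For every fibre sequence $E\to E'\to T$ with $E,E'\in\sT^\natural$ and $T\in\sT$, one has $E\in\sF$ if and only if $E'\in\sF$.
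\end{definition}

We keep the notation $\bZ$, $\varpi_0$, $\varpi_1$. Lemma~\ref{lem:separated} still applies to both maps.

\begin{lemma}\label{lem:serrepattern}
If $(\bT,\bF)$ is an open Serre torsion pair, then $\bT$ is abelian and $\bF$ is a Hecke pattern.
\end{lemma}

\begin{proof}
The category $\sT$ is the heart of the subcategory of objects with cohomology in $\sT$, and $\sF=\sA\cap\sT^\natural$. Consider a sequence as in Definition~\ref{def:pattern}. If $E\in\sF$, then $E'\in\sA$, so $E'\in\sF$. If $E'\in\sF$, then $E$ lies in degrees $[0,1]$ and $H^1(E)\in\sT$. Since $\Hom^{-1}(E,H^1(E))=0$, we get $H^1(E)=0$, so $E\in\sF$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\bT$ be abelian. Let $E\to E'\to T$ be a fibre sequence with $E\in\sT^\natural$ and $T\in\sT$, and let $\xi\colon T\to E[1]$ be its class.
\begin{enumerate}
\item One has $E'\in\sT^\natural$ if and only if $\xi$ vanishes on no nonzero subobject of $T$.
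\item If $T$ has finite length, there is a subobject $N\subset T$ whose inclusion lifts to a map $N\to E'$ with cofibre in $\sT^\natural$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T'\in\sT$, the groups $\Hom^{<0}(E',T')$ and $\Hom^{<0}(T',E')$ vanish. The group $\Hom(T',E')$ consists of the maps $f\colon T'\to T$ with $\xi f=0$. Since $\Hom(\ker f,E)=0$, the map $\Hom^1(\operatorname{im}f,E)\to\Hom^1(T',E)$ is injective. Hence $\xi f=0$ if and only if $\xi$ vanishes on $\operatorname{im}f$. This proves (1).

For (2), choose $N$ maximal among the subobjects on which $\xi$ vanishes. Its inclusion lifts to $E'$. The cofibre is an extension of $T/N$ by $E$ whose class pulls back to $\xi$. By maximality and (1), it lies in $\sT^\natural$.
\end{proof}

For a Serre torsion pair, we call $T\in\sT$ \emph{tame} if it is artinian or is a quotient of an object of $\sF$. Subobjects of tame objects are tame.

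\begin{proposition}\label{prop:hecke}
Let $\bF$ be a Hecke pattern for $\bT$, let $F\in\bF(R)$, and let $F_K\to F'\to T$ be a $K$-point of $\bZ$. Let $\wt T$ be a model of $T$ in $\bT$, with special fibre $T_0$. Assume one of the following:
\begin{enumerate}
\item $T_0$ has finite length;
\item $(\bT,\bF)$ is an open Serre torsion pair, $\varpi_1$ is bounded, and $T_0$ is tame.
\end{enumerate}
Then the $K$-point extends to an $R$-point of $\bZ$ with first term $F$.
\end{proposition}

\begin{proof}
After rescaling the identification $\wt T_K\simeq T$, the class of the extension is defined over $R$. We obtain a fibre sequence $F\to X\to\wt T$ with $X_K\simeq F'$. Put $V_{-1}=\ov F$ and $U_{-1}=T_0$.

We construct a sequence of modifications of $X$ with $U_n\in\sT$ and $V_n\in\sF$. At step $n\geq0$ we have a fibre sequence $V_{n-1}\to\ov{X_n}\to U_{n-1}$. In case (1), let $U_n\to\ov{X_n}$ be given by Lemma~\ref{lem:kernel}(2). In case (2), let $U_n$ be the torsion part of $\ov{X_n}\in\sA$; it meets $V_{n-1}$ trivially because $\sT$ is Serre. In both cases $U_n$ is a subobject of $U_{n-1}$, and there is a fibre sequence
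\[
V_{n-1}\longrightarrow V_n\longrightarrow U_{n-1}/U_n
\]
with $V_n\in\sT^\natural$. Hence $V_n\in\sF$.

The descending chain $(U_n)$ is eventually constant. This is clear if $T_0$ is artinian. Otherwise it follows from Proposition~\ref{prop:chains}(2), applied to $N_n=U_n$ and $P_n=V_n[1]$. Lemma~\ref{lem:lift} therefore lifts $a_m$, for large $m$, to a map $\wt U\to X_m$ with $\wt U\in\bT(R)$.

This map vanishes over $K$, since $(X_m)_K\simeq F'$ and $\Hom(\sT,\sF)=0$. As $\Hom^{-1}(U_m,\ov{X_m})=0$, it vanishes over $R$ by Lemma~\ref{lem:hom}. But the inclusion $U_m\subset U_{m-1}$ factors through $a_m$. Hence $U_m=0$ and $X_m\in\bF(R)$.

Finally, consider $F\to X\xrightarrow{h^m}X_m$. Its generic fibre is $F_K\to F'$. By \eqref{eq:h}, its special fibre is $V_{-1}\to V_0\to\dots\to V_m$, whose cofibre is an iterated extension of objects of $\sT$. It thus defines the required $R$-point.
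\end{proof}

\section{The criterion for a torsion pair}

In this section $\bA$ is an open heart with $\partial_1^{\bA}$ locally rpas, and $(\bT,\bF)$ is an open torsion pair.

\begin{proposition}\label{prop:serre}
The map $\partial_1^{\bT}$ is locally rpas if and only if the torsion pair is Serre.
\end{proposition}

\begin{proof}
If the pair is Serre, then $\partial_1^{\bT}$ is the base change of $\partial_1^{\bA}$ to $\bT$.

Conversely, let $0\to A\to T\xrightarrow{p}B\to0$ be exact in $\sA$, with $T\in\sT$. Then $B\in\sT$. The map
\[
(p,\pi)\colon(T\oplus B)\otimes_\kappa R\longrightarrow B\otimes_\kappa R
\]
defines an $R$-point of $\bE(\bA,\bA,\bA)$. Its kernel is isomorphic to $T_K$ over $K$ and to $A\oplus B$ over $\kappa$. If $\partial_1^{\bT}$ is locally rpas, the generic fibre extends to an $R$-point of $\bE(\bT,\bT,\bT)$ with the same middle term. The two $R$-points agree by Lemma~\ref{lem:separated}. Hence $A\oplus B\in\sT$, and so $A\in\sT$.
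\end{proof}

The next lemma shows that the boundedness of $\varpi_1$ also controls $\varpi_0$.

\begin{lemma}\label{lem:closed}
Assume that the pair is Serre and that $\varpi_1$ is bounded. Let $X\in\bA(R)$ be such that $X_K\in\bT(K)$ and the torsion part of $\ov X$ is tame. Then $X\in\bT(R)$.
\end{lemma}

\begin{proof}
Modify $X$, taking for $U_n$ the torsion part of $\ov{X_n}\in\sA$. As in the proof of Proposition~\ref{prop:hecke}, the maps $u_n$ and $v_n$ are monomorphisms in $\sA$ with cokernel $J_n\in\sT$, and $J_n=0$ for large $n$. Lemma~\ref{lem:lift} lifts the epimorphism $b_m$ to a map $X_m\to\wt V$ with $\wt V\in\bF(R)$. This map vanishes over $K$, hence over $R$ by Lemma~\ref{lem:hom}. So $V_m=0$, and its subobject $V_0$ vanishes as well.
\end{proof}

\begin{theorem}\label{thm:torsion}
Assume either that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sC$ is proper and $\bA$ is induced, or that
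\item every object of $\sT$ is artinian or is a quotient of an object of $\sF$.
\end{enumerate}
Then $\partial_1^{\bT}$, $\varpi_0$ and $\varpi_1$ are locally rpas if and only if the following conditions hold:
\begin{enumerate}
\item the pair is Serre;
\item $\varpi_1$ is bounded;
\item for every $K$-point $F_K\to F'\to T$ of $\bZ$ with $F\in\bF(R)$, the object $T$ has a limit.
\end{enumerate}
Condition \textup{(3)} is automatic if $\sC$ is proper. Condition \textup{(2)} is automatic if the components of $\bT$ are quasi-compact.
\end{theorem}

\begin{proof}
The last two statements follow from Lemma~\ref{lem:hom} and (M3). The conditions are necessary by Proposition~\ref{prop:serre} and the valuative criterion. Assume that they hold. Then $\partial_1^{\bT}$ is locally rpas by Proposition~\ref{prop:serre}.

Consider $\varpi_0$. Since $\sF$ is closed under subobjects, $\bZ$ is the open substack of $\bE(\bA,\bF,\bA)$ where the quotient lies in $\bT$. The torsion part of a quotient of an object of $\sF$ is tame. By Lemma~\ref{lem:closed}, this open substack is stable under specialization, so it is closed. Hence $\varpi_0$ is the restriction of a base change of $\partial_1^{\bA}$ to a union of connected components, and it is locally rpas.

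Consider $\varpi_1$, and take a $K$-point as in (3). We claim that $T$ has a model $\wt T$ in $\bA$ whose special fibre has tame torsion part. In case (b) any model will do, and one exists by Propositions~\ref{prop:chains}(1) and~\ref{prop:models}.

In case (a), Remark~\ref{rem:comparison} provides $L\in\sA_k$ which maps onto $F'$ over an algebraic closure of $K$. The torsion part of $L$ maps to zero, so we may assume that $L\in\sF_k$. A basis of $\Hom(L_K,F')$ gives epimorphisms $L_K^{\oplus r}\to F'\to T$. By the valuative criterion for $\partial_1^{\bA}$, the object $T$ has a model whose special fibre is a quotient of $L_\kappa^{\oplus r}\in\sF$. This proves the claim.

By Lemma~\ref{lem:closed}, $\wt T$ is a model in $\bT$. Proposition~\ref{prop:hecke} now gives the valuative criterion for $\varpi_1$.
\end{proof}

Together with Theorem~\ref{thm:quot}, this gives Theorem~\ref{B}:

\begin{corollary}\label{cor:main}
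Let $\sC$ be proper, and let $(\bT,\bF)$ be an open torsion pair in any induced open heart $\bA$. Then \textup{(P)} holds if and only if the pair is Serre and the maps $\partial_1^{\bA}$ and $\varpi_1$ are bounded.\qed
\end{corollary}

\section{COHAs, CatHAs, and representations with complete supports}

In this section we prove Theorem~\ref{C}. We start with the algebraic structure in correspondences.

\begin{lemma}\label{lem:segal}
Let $\bH$ be abelian and let $\bF\subset\bM$ be open. Assume that whenever two maps $F_0\to F_1\to F_2$ have cofibres in $\sH$ and $F_0,F_2\in\sF$, one has $F_1\in\sF$. Then $\bH$ is an algebra in correspondences, and $\bF$ is a left and a right module over it, through
\[
\bH\times\bF\xleftarrow{(T,F)}\bE(\bF,\bF,\bH)\xrightarrow{F'}\bF\qquad\text{and}\qquad\bF\times\bH\xleftarrow{(F',T)}\bE(\bF,\bF,\bH)\xrightarrow{F}\bF\ .
\]
The assumption holds if $\bF$ is a Hecke pattern for $\bH$.
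\end{lemma}

\begin{proof}
The stacks of chains $F_0\to\dots\to F_n$ in $\bM$ form a relative $2$-Segal stack over the Waldhausen construction $\mathcal S_\bullet\bM$ \cite[\S I.3]{DPS}. Impose the open conditions that the $F_i$ lie in $\bF$ and that all cofibres lie in $\bH$. The Segal maps of the resulting objects are open immersions, so it suffices to see that they are surjective on geometric points.

For $\mathcal S_\bullet\bH$, this is the $2$-Segal property of the Waldhausen construction of an abelian category \cite{DK}. The $1$-Segal condition for chains holds because $\sH$ is closed under extensions. The relative condition says that a filtration of the cofibre of $F_i\to F_j$ produces intermediate objects of $\sF$, which is our assumption. A relative $2$-Segal stack defines a left and a right module in correspondences, by \cite{Go}; see \cite[\S\S I.2, II.3.2]{DPS}.

Finally, let $\bF$ be a Hecke pattern. The cofibre of $F_0\to F_1$ is a subobject of that of $F_0\to F_2$. Lemma~\ref{lem:kernel}(1) gives $F_1\in\sT^\natural$, and hence $F_1\in\sF$.
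\end{proof}

\begin{definition}
A closed subset $Y$ of $\bT$ is \emph{complete} if it is quasi-compact and every $K$-point of $Y$ has a model in $\bT$ after a finite extension of $K$. Let $\Cohb_c(\bT)\subset\Cohb(\bT)$ consist of the complexes supported on some complete subset, and put $\HBM_c(\bT)=\operatorname{colim}_Y\HBM_*(Y)$.
\end{definition}

We give closed subsets their reduced structure. Let $\bZ_Y\subset\bZ$ be the preimage of $Y$ under the map $T$. Let $\bE_{Y,Y'}\subset\bE(\bT,\bT,\bT)$ be the preimage of $Y\times Y'$ under the map which remembers the quotient and the subobject.

\begin{proposition}\label{prop:supports}
Let $\bT$ be abelian with quasi-compact components, let $\bF$ be a Hecke pattern, and let $Y,Y'$ be complete. Then $\varpi_0,\varpi_1\colon\bZ_Y\to\bF$ and $\partial_1^{\bT}\colon\bE_{Y,Y'}\to\bT$ are proper. The image of the last map is complete.
\end{proposition}

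\begin{proof}
The maps are separated and of finite type, by Lemma~\ref{lem:separated} and (M3). Objects of $\sT$ have finite length. Indeed, by scaling extension classes, an object with a filtration of length $r$ lies in the same component as a sum of $r$ nonzero objects. The dimension of the endomorphism algebra is bounded on this component, so $r$ is bounded.

The valuative criterion for $\partial_1^{\bT}$ and $\varpi_1$ now follows from Propositions~\ref{prop:quot} and~\ref{prop:hecke}(1). The extended points remain in $\bE_{Y,Y'}$ and $\bZ_Y$, because these substacks are closed.

For $\varpi_0$ we use duality. The category $\sC^\vee$ is of finite type. Its pseudo-perfect objects over $A$ form the category $\sD_A^{\mathsf{op}}$, and its moduli stack is $\bM$. In the opposite category $\bT$ is abelian, and Definition~\ref{def:pattern} shows that $\bF[1]$ is a Hecke pattern, the shift being taken in $\sD$. Reading the sequence $T\to F[1]\to F'[1]$ backwards identifies the two Hecke stacks and exchanges $\varpi_0$ with $\varpi_1$.

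The image of $\bE_{Y,Y'}$ is closed and quasi-compact. After a finite extension of $K$, any of its $K$-points is an extension of two objects which have models in $\bT$. Rescaling the extension class gives a model of the middle term.
\end{proof}

\begin{theorem}\label{thm:actions}
Let $\bT$ be abelian with quasi-compact components, and let $\bF$ be a Hecke pattern such that \eqref{eq:ext} holds. Then $\Cohb_c(\bT)$ is $\mathbb E_1$-monoidal, and $\Cohb(\bF)$ is a left and a right module over it. Similarly, $\HBM_c(\bT)$ is a unital associative algebra, and $\HBM_*(\bF)$ is a left and a right module over it.
\end{theorem}

\begin{proof}
Consider the correspondences of Lemma~\ref{lem:segal}. Their left legs are open in the total spaces of $\RHom(T,T')[1]$, $\RHom(T,F)[1]$ and $\RHom(F',T)$. By \eqref{eq:ext}, the fibres of these complexes lie in degrees at most one. So the left legs are derived lci. The right legs are separated and representable, and they are quasi-compact once the components of the inputs in $\bT$ are fixed.

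Pushforward of quasi-coherent complexes along such maps satisfies base change and the projection formula. Summing over components, the formalism of correspondences \cite{GR,PS} makes $\QCoh(\bT)$ an $\mathbb E_1$-monoidal category acting on $\QCoh(\bF)$ on both sides. The unit is supported at the zero object, which forms a complete component. Exterior products and lci pullbacks preserve $\Cohb$. If the inputs on $\bT$ have complete supports, the pullbacks are supported on some $\bE_{Y,Y'}$ or $\bZ_Y$. By Proposition~\ref{prop:supports}, their pushforwards lie in $\Cohb_c(\bT)$ or $\Cohb(\bF)$. The structures therefore restrict to these full subcategories.

In homology, base change the left legs to $Y\times Y'$, $Y\times\bF$ and $\bF\times Y$. They remain lci, and the right legs become proper. Gysin pullback and proper pushforward define the operations, compatibly with enlarging the supports. They satisfy base change and are compatible with composition and exterior products \cite{Kh}, \cite[\S II.1]{DPS}. Borel--Moore homology does not see nilpotent thickenings. The algebra and module axioms thus follow from Lemma~\ref{lem:segal}.
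\end{proof}

The same proof applies to $G$-theory and to the other oriented theories of \cite[\S II.1]{DPS}.

If a torsion pair is not Serre, Proposition~\ref{prop:serre} shows that $\partial_1^{\bT}$ cannot be used. The two hearts can act instead.

\begin{corollary}\label{cor:hearts}
Let $\sC$ be proper and let $(\bT,\bF)$ be any open torsion pair in an open heart $\bA$. Assume that the tilt is an open heart $\bB$, that both hearts have homological dimension at most two, and that $\partial_1^{\bA}$ and $\partial_1^{\bB}$ are bounded. Then both hearts have a CatHA. The category $\Cohb(\bF)$ is a left module over the first and a right module over the second. The same holds in homology.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:quot}, both maps $\partial_1$ are locally rpas. They are in fact proper on the locus where one outer term lies in a fixed component $\alpha$. To see this, say for quotients in $\bA$, fix a $k$-point $A$ of $\alpha$. For a sequence $S\to E\to Q$ with $Q\in\alpha$, the object $S\oplus A$ lies in the component of $E$. If that component is fixed, (M3) shows that the sequences $S\oplus A\to E\oplus A\to Q$ lie in a single component of $\bE(\bA,\bA,\bA)$. Hence $Q$ stays in a quasi-compact family when $E$ does, and (M3) gives the assertion.

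Lemma~\ref{lem:segal} applies to $\bH=\bA$, because $\sF$ is closed under subobjects in $\sA$. It applies to $\bH=\bB$, because $\sF[1]$ is closed under quotients in $\sB$. The left correspondence for $\bA$ and the right one for $\bB$ are the restrictions of the Hall correspondences over $\bF$ and $\bF[1]$. Their left legs are lci, and we conclude as in Theorem~\ref{thm:actions}.
\end{proof}

\part{Applications}\label{p3}
\setcounter{section}{0}

\section{Surfaces}

Let $S$ be a smooth connected projective surface with an ample class $H$, and let $\sC=\QCoh(S)$. The standard heart is open and induced, and its map $\partial_1$ is locally rpas by Grothendieck's theorem. By Lieblich's theorem \cite[Appendix]{AB}, the tilt of $\Coh(S)$ at an open torsion pair is an open heart.

\subsection{The tilt at torsion sheaves}

Let $\sB$ be the tilt at the pair formed by torsion and torsion-free sheaves. In \cite{DPS}, the valuative criterion in $\sB$ is obtained for quotients of shifted torsion-free sheaves. We treat all objects.

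\begin{theorem}\label{thm:tilt}
The map $\partial_1^{\bB}$ is locally rpas. The heart $\sB$ has a COHA and a CatHA, and they act on the right on the stack of torsion-free sheaves. In rank zero, this is the right action of \cite{DPS}.
\end{theorem}

\begin{proof}
Tensoring with $\omega_S$ preserves $\sB$, so $\sB$ has homological dimension two. Its objects of rank zero are the torsion sheaves. By Theorem~\ref{thm:quot} and Corollary~\ref{cor:hearts}, it suffices to prove that $\partial_1^{\bB}$ is bounded.

Write $F_X=H^{-1}(X)$ and $T_X=H^0(X)$. Let $E$ vary in a quasi-compact family, so that the sheaves $F_E$ and $T_E$ are bounded. Let $Q$ be a quotient of $E$ with fixed Hilbert polynomial. The long exact sequence shows that $T_E\to T_Q$ is surjective and that $F_E\to F_Q$ is generically surjective.

The number $c_1(T_Q)\cdot H$ therefore takes finitely many values. Choose $m$ with $H^1(S,T_E(m))=0$ for all $E$. As $T_E$ has dimension at most one, we get $H^1(S,T_Q(m))=0$. Hence $\chi(T_Q)$ is bounded below.

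Since $[Q]=[T_Q]-[F_Q]$, the rank of $F_Q$ is fixed, its degree takes finitely many values, and $\chi(F_Q)$ is bounded below. Moreover $\mu_{\min}(F_Q)\geq\mu_{\min}(F_E)$, so $\mu_{\max}(F_Q)$ is bounded above. By Maruyama's theorem, torsion-free sheaves on $S$ with these properties form a bounded family; see \cite[Theorem 4.4]{Lan}. It follows that $T_Q$ has finitely many possible Hilbert polynomials, so it is bounded as a quotient of $T_E$. We conclude by (M2) and (M3).
\end{proof}

\subsection{Torsion pairs of sheaves}

\begin{theorem}\label{thm:four}
An open torsion pair in $\Coh(S)$ satisfies \textup{(P)} if and only if $\sT$ is the category of sheaves of dimension at most $d$, for some $d\in\{-1,0,1,2\}$.
\end{theorem}

\begin{proof}
The four pairs are open and Serre. For $d\leq0$, the components of $\bT$ are quasi-compact. For $d=2$, the stack $\bZ$ is a point. For $d=1$, the stack $\bZ$ is open and closed in $\bE(\bB,\bF[1],\bB)$, so $\varpi_1$ is bounded by Theorem~\ref{thm:tilt}. In each case Corollary~\ref{cor:main} gives (P).

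Conversely, assume (P). Open substacks are determined by their $k$-points, so we work over $k$. The category $\sT$ is Serre. By Gabriel's classification \cite{Ga}, it consists of the sheaves supported in a subset $W\subset S$ closed under specialization. We may assume that $W\neq\emptyset,S$; then $\sO_S\in\sF$. Each skyscraper $\sO_x$ lies in $\sT$ or in $\sF$. Both conditions are open in $x$, and $S$ is connected. So $W$ contains all closed points.

Suppose that $W$ contains some integral curves but not all of them. An ample integral curve meets every curve. We can therefore find integral curves $D\subset W$ and $C\not\subset W$ with a common point $x$. Choose sheaves $\sO_D=N_0\supset N_1\supset\cdots$ with $N_n/N_{n+1}\simeq\sO_x$. Let $\nu\colon C'\to C$ be the normalization, choose $x'$ over $x$, and put $F_n=\nu_*\sO_{C'}(nx')$. Then $F_n\in\sF$ and $F_{n+1}/F_n\simeq\sO_x$.

The objects $N_n$ and $P_n=F_n[1]$ form a matched chain in the tilted heart which does not terminate. Since $N_0$ is a quotient of $\sO_S$, this contradicts Proposition~\ref{prop:chains}(2).
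\end{proof}

\begin{example}[Boundedness cannot be omitted]\label{ex:counter}
Let $D\subset S$ be an integral curve with $D^2<0$, for instance a $(-2)$-curve on a K3 surface. Let $\sT$ be the Serre subcategory of sheaves supported on the union of $D$ and a finite set.

The only effective divisor numerically equivalent to $mD$ is $mD$. Indeed, write it as $aD+D'$, where $D'$ does not contain $D$. The inequalities $D'\cdot D\geq0$ and $D'\cdot H\geq0$ give $a=m$, and then $D'=0$. Thus $\bT$ is defined by numerical conditions, and it is open and closed.

A sheaf lies in $\sF=\sT^\perp$ if and only if it has no zero-dimensional subsheaf and is locally free, possibly of rank zero, at some point of $D$. Both conditions are open in flat families. Tensoring with $\omega_S$ preserves $\sT$ and $\sF$, so (S) holds.

Nevertheless, (P) fails by Theorem~\ref{thm:four}. Moreover, the tilted heart is open and contains the matched chain constructed above. By Proposition~\ref{prop:chains}(1), its map $\partial_1$ is not bounded. This completes the proof of Theorem~\ref{A}.
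\end{example}

\subsection{Gieseker semistable sheaves}

Let $p_E$ be the monic Hilbert polynomial of a nonzero sheaf $E$. Write $p\succ q$ if $\deg p<\deg q$, or if the degrees agree and $p(m)>q(m)$ for large $m$. Every sheaf has a Harder--Narasimhan filtration for this order. Fix $p$, and let $\Coh_{\succ p}$ be the category of sheaves all of whose factors have polynomial $\succ p$. Define $\Coh_{\succeq p}$, $\Coh_{\prec p}$ and $\Coh_{\preceq p}$ in the same way.

Let $\sT_p$ be the category of semistable sheaves with polynomial $p$, together with zero. Let $\sF_p$ be the category of complexes $F$ in degrees $[0,1]$ with
\[
H^0(F)\in\Coh_{\prec p}\qquad\text{and}\qquad H^1(F)\in\Coh_{\succ p}\ .
\]

\begin{theorem}\label{thm:gieseker}
The category $\sF_p$ defines a Hecke pattern $\bF_p$ for $\bT_p$. If $-K_S$ is nef, the whole CatHA of $\bT_p$ acts on $\Cohb(\bF_p)$ on both sides, and the whole COHA acts on $\HBM_*(\bF_p)$ on both sides.
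\end{theorem}

\begin{proof}
The torsion pairs $(\Coh_{\succ p},\Coh_{\preceq p})$ and $(\Coh_{\succeq p},\Coh_{\prec p})$ are open. This follows from the finiteness of Harder--Narasimhan types in a family and the properness of Quot schemes, as in \cite[\S2.3]{HL}. The category $\sF_p[1]$ is the intersection of the two tilts, so $\bF_p$ is open.

The pair $(\sT_p,\sF_p)$ is an open torsion pair in the heart $\langle\Coh_{\preceq p},\Coh_{\succ p}[-1]\rangle$. Let $A\subset T$ be a subobject in this heart, with $T\in\sT_p$. Then $T/A\in\sT_p$. The sheaves $H^0(A)$ and $H^1(A)$ are the kernel and the cokernel of $T\to T/A$, so they lie in $\sT_p$. As $H^1(A)\in\Coh_{\succ p}$, we get $A\in\sT_p$. The pair is thus Serre, and Lemma~\ref{lem:serrepattern} applies. The components of $\bT_p$ are quasi-compact by \cite[Theorem 3.3.7]{HL} and complete by Langton's theorem \cite[Theorem 2.B.1]{HL}.

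Assume that $-K_S$ is nef. Then $p_{E\otimes\omega_S}\preceq p_E$ for every nonzero sheaf $E$. This is clear in dimension zero, and follows from $K_S\cdot c_1(E)\leq0$ in dimension one. In dimension two, either $K_S\cdot H<0$, or $K_S$ is numerically trivial by the Hodge index theorem. Hence tensoring with $\omega_S$ preserves $\Coh_{\preceq p}$ and $\Coh_{\prec p}$. For $T\in\sT_p$ and $F\in\sF_p$, Serre duality gives
\begin{align*}
\Ext^2(T,H^1(F))&\simeq\Hom(H^1(F),T\otimes\omega_S)^\vee=0\ ,\\
\Ext^2(H^0(F),T)&\simeq\Hom(T,H^0(F)\otimes\omega_S)^\vee=0\ .
\end{align*}
These vanishings imply \eqref{eq:ext}, and we apply Theorem~\ref{thm:actions}.
\end{proof}

\begin{example}[A pattern contained in no heart]
Let $\sT$ be the category of zero-dimensional sheaves on an arbitrary $S$. Testing on skyscrapers shows that $\sT^\natural$ consists of the perfect complexes of tor-amplitude $[-1,0]$. They form an open substack, which is a Hecke pattern satisfying \eqref{eq:ext}. The Hall algebras of points therefore act on this stack on both sides. It contains $\sO_S$ and $\sO_S[1]$, so it lies in no heart.
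\end{example}

\section{Quivers}

Let $Q$ be a quiver, let $w$ be a framing vector, and let $Q^w$ be the Crawley-Boevey quiver, with additional vertex $\infty$. We recall the setting of \cite[\S III.5]{DPS}. The category $\sC$ of modules over the derived preprojective algebra of $Q^w$ is of finite type and $2$-Calabi--Yau. Its finite-dimensional modules form an open heart. Those with $M_\infty=0$ are the torsion class of an open Serre torsion pair $(\bT,\bF)$, and $\bT$ is the derived stack of preprojective representations of $Q$.

A module is \emph{nilpotent} if its composition factors are vertex simples, on which all arrows act by zero. Let $\mathbf N\subset\bT$ be the closed subset of nilpotent modules.

\begin{theorem}\label{thm:quiver}
The monoidal category of bounded coherent complexes on $\bT$ with quasi-compact support contained in $\mathbf N$ acts on $\Cohb(\bF)$ on both sides. The algebra $\bigoplus_v\HBM_*(\mathbf N_v)$ acts on $\HBM_*(\bF)$ on both sides. These actions preserve $\dim M_\infty$. If $Q$ is a Dynkin quiver, they are actions of the whole preprojective CatHA and COHA.
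\end{theorem}

\begin{proof}
The components of $\bT$ are of finite type. The Calabi--Yau property gives $\Hom^2(F,T)\simeq\Hom(T,F)^\vee=0$ and the vanishing of all higher groups, so \eqref{eq:ext} holds.

A nilpotent module over $K$ is an iterated extension of modules defined over $k$. By Lemma~\ref{lem:hom}, it has a model in $\bT$. Hence the set $\mathbf N_v$ of nilpotent modules of dimension vector $v$ is complete. Nilpotent modules are closed under extensions, so they define subalgebras of $\Cohb_c(\bT)$ and $\HBM_c(\bT)$ to which the construction of Theorem~\ref{thm:actions} applies. Hecke modifications do not change $M_\infty$. For a Dynkin quiver the preprojective algebra is graded and finite-dimensional, so all its modules are nilpotent.
\end{proof}

\begin{remark}[Supports are needed]
For the one-loop quiver with $w=1$, the fibre of $\varpi_1$ over the simple module at $\infty$ is the union of the Hilbert schemes of points of $\mathbb A^2$. So $\varpi_1$ is bounded but not locally rpas. Thus condition (3) of Theorem~\ref{thm:torsion} and the completeness assumption in Proposition~\ref{prop:supports} cannot be dropped.
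\end{remark}

\end{document}
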